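\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage{amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremLetter}{Theorem}
\renewcommand{\thetheoremLetter}{\Alph{theoremLetter}}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Endpoint estimates for the Szeg\H o projection]{On endpoint estimates for the Szeg\H o projection on planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Szeg\H o projection on a planar Lipschitz or local graph domain is of restricted weak type at both endpoints of the Lanzani--Stein range, and that no better Lorentz bound holds in general. For domains with Ahlfors regular boundary we characterize the weak and restricted weak types, including the weak type $(1,1)$, in terms of the Poisson kernel. This answers two questions of Wagner for the Szeg\H o projection.
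\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\mathbb C$ be a bounded Jordan domain with rectifiable boundary $\Gamma$, and let $\sigma$ be arc length on $\Gamma$. We study the inequality
\begin{equation}\label{weak}
\sigma\{x\in\Gamma:|Sf(x)|>\lambda\}\le \frac{C}{\lambda^p}\int_\Gamma|f|^pd\sigma\qquad(1\le p<\infty),
\end{equation}
where $S$ is the Szeg\H o projection, that is, the orthogonal projection of $L^2(\sigma)$ onto the Hardy--Smirnov space $E^2(\Omega)$. We say that $S$ is of \emph{restricted} weak type $(p,p)$ if (\ref{weak}) holds for all $|f|\le\chi_E$, with $\sigma(E)$ in place of the integral.

Let $\psi:\D\to\Omega$ be a Riemann map, let $w:=|\psi'|$ on the unit circle $\T$, and let $P$ be the Riesz projection. A change of variables and the Hunt--Muckenhoupt--Wheeden theorem \cite{HMW73} show that, for $1<p<\infty$ and a weight $\mu$ on $\Gamma$,
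\begin{equation}\label{ap}
S\text{ is bounded on }L^p(\mu\, d\sigma)\quad\Longleftrightarrow\quad(\mu\circ\psi)w^{1-p/2}\in A_p(\T);
\end{equation}
see \cite{LS04,W22}. For (\ref{weak}) the same change of variables gives
$$w\{t\in\T:|w^{-1/2}P(fw^{1/2})(t)|>\lambda\}\le\frac{C}{\lambda^p}\int_\T|f|^pw.$$
Here the weight is both a measure and a multiplier, and its two roles cannot be merged. Estimates of this kind go back to Muckenhoupt--Wheeden \cite{MW77} and Sawyer \cite{S85}; for later work see \cite{CUMP05,LOP19,LLOR24}.

We call $\Omega$ a \emph{local graph domain with constant} $M\in(0,\infty]$ if near each boundary point it is, after a rigid motion, the region above the graph of a continuous function, which is required to be $M$-Lipschitz when $M<\infty$. Put
$$p_M:=2+\frac{\pi}{\arctan M},$$
so that $p_\infty=4$. The basic result on such domains is due to Lanzani and Stein.

\begin{theoremLetter}[\cite{LS04}]\label{A}
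If $\Omega$ is a local graph domain with constant $M$, then $S$ is bounded on $L^p(\sigma)$ for $p_M'<p<p_M$. If $\Omega$ is a vanishing chord-arc domain, then $S$ is bounded on $L^p(\sigma)$ for $1<p<\infty$.
\end{theoremLetter}

Wagner \cite[Section 3.3]{W22} asked which weak type estimates, unweighted or weighted, hold at the ends of these ranges: first at $p_M$ and $p_M'$ for Lipschitz and local graph domains, and second at $p=1$ for vanishing chord-arc domains. He singled out the question of whether $S$ is of weak type $(4/3,4/3)$ on local graph domains.

To our knowledge, only sufficient conditions at $p=1$ were available. B\'ekoll\'e \cite{B86} proved the weak type $(1,1)$ for a class containing the convex and the Dini-smooth domains, and the periodic form of the mixed inequality in \cite{CUMP05} gives it when $w^{1/2}\in A_1$. For the Bergman projection, separate necessary and sufficient conditions were recently found by Green, Stockdale, Sweeting and Wagner \cite{GSSW26}.

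We answer both questions for $S$. Recall that $\Gamma$ is \emph{Ahlfors regular} if $\sigma(\Gamma\cap B(x,R))\le CR$ for all $x$ and $R$. For $z\in\Omega$ set $d(z):=\operatorname{dist}(z,\Gamma)$, and let $k_z:=d\omega^z/d\sigma$ be the Poisson kernel, $\omega^z$ being harmonic measure. Sparse operators $A_{\mathcal S}$ are defined in Section 2.

\begin{theorem}\label{end}
Let $\Omega$ be a local graph domain with constant $M\in(0,\infty]$. Then $S$ is of restricted weak type $(p,p)$ for $p=p_M$ and for $p=p_M'$.

For every $M$ there is such a domain on which, for both values of $p$ and $1\le r,s\le\infty$, $S$ maps $L^{p,r}$ to $L^{p,s}$ only if $r=1$ and $s=\infty$. In particular, the weak type $(p,p)$ fails there.
\end{theorem}

\begin{theorem}\label{one}
Let $\Gamma$ be Ahlfors regular. The following are equivalent:
\begin{enumerate}
\item[(i)] $S$ is of weak type $(1,1)$;
\item[(ii)] $S$ is of restricted weak type $(1,1)$;
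\item[(iii)] $\|k_z\|_{L^\infty}\lesssim 1/d(z)$ for all $z\in\Omega$;
\item[(iv)] there is $\eta>0$ such that every $f\in L^2(\sigma)$ satisfies $|Sf|\lesssim A_{\mathcal S}|f|$ a.e.\ for some $\eta$-sparse family $\mathcal S$.
\end{enumerate}
There is a $C^1$ domain for which these conditions fail.
\end{theorem}

We make a few remarks on these statements and their proofs.
\begin{itemize}
\item Theorem \ref{end} does not assume Ahlfors regularity, and by interpolation it contains the first part of Theorem \ref{A}. Chanillo \cite{C81} found the same endpoint behavior for Legendre series.
\item Vanishing chord-arc curves are Ahlfors regular, and $C^1$ curves are vanishing chord-arc. So the weak type $(1,1)$ can fail in the setting of the second question, and (iii) says exactly when it holds.
\item By the standard bounds for sparse operators (see \cite{L21}), (iv) gives the weighted weak type $(1,1)$ for $\mu\in A_1(\Gamma)$, and the bound $C[\mu]_{A_p(\Gamma)}^{\max(1,1/(p-1))}$ on $L^p(\mu\,d\sigma)$. These classes are defined on $\Gamma$ itself, without reference to $\psi$.
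\item In the proof of Theorem \ref{end} we sort a sparse family by the size of averages, as in \cite{DLR16} and \cite[Lemma 4.1]{LLOR24}, and sum the pieces by Bourgain's interpolation trick \cite{Bo85}. Theorem \ref{one} rests on a local estimate for $S$, which replaces smoothness of the kernel in the manner of Blunck--Kunstmann \cite{BK03} and Shen \cite{Sh05}.
\end{itemize}

Two further results place these theorems in a general picture. The first explains why the weak type fails in Theorem \ref{end}: for $p>1$ it is never weaker than the strong type. Its second part settles the weighted form of the first question.

\begin{theorem}\label{self}
Let $\Gamma$ be rectifiable and let $1<p<\infty$.
\begin{enumerate}
\item[(a)] If $S$ maps $L^{p,r}$ to $L^{p,s}$ for some $1\le r,s\le\infty$ with $(r,s)\ne(1,\infty)$, then $S$ is bounded on $L^p$.
\item[(b)] Suppose that $\log w\in BMO(\T)$, which is true for local graph domains and for Ahlfors regular $\Gamma$. Then, for any weight $\mu$, $S$ maps $L^p(\mu\,d\sigma)$ to $L^{p,\infty}(\mu\,d\sigma)$ if and only if $(\mu\circ\psi)w^{1-p/2}\in A_p(\T)$.
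\end{enumerate}
\end{theorem}

The second extends condition (iii) to all exponents below $2$. By duality and Theorem \ref{self}, this also decides the case $p>2$.

\begin{theorem}\label{char}
Let $\Gamma$ be Ahlfors regular, let $1\le p<2$, and put $q:=p'/2\in(1,\infty]$. Then $S$ is of weak type $(p,p)$ if and only if
\begin{equation}\label{kq}
\|k_z\|_{L^q}\lesssim d(z)^{1/q-1}\qquad(z\in\Omega),
\end{equation}
and $S$ is of restricted weak type $(p,p)$ if and only if
\begin{equation}\label{kqw}
\|k_z\|_{L^{q,\infty}}\lesssim d(z)^{1/q-1}\qquad(z\in\Omega).
\end{equation}
Here $L^{\infty,\infty}:=L^\infty$.
\end{theorem}

We do not characterize the weak type $(1,1)$ or the restricted weak types without Ahlfors regularity, and we do not treat the Bergman projection.

After the preliminaries in Section 2, Theorems \ref{end} and \ref{self} are proved in Section 3, and Theorems \ref{one} and \ref{char} in Section 4.

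Constants implicit in $\lesssim$ and $\simeq$ may depend on $\Omega$, on the exponents and on the constants in the hypotheses, but not on the functions, points or sets involved.

\section{Preliminaries}
\subsection{Lorentz spaces}
A weight is an integrable function that is positive a.e. We write $L^{p,s}(\mu)$ for $L^{p,s}(\mu\,d\sigma)$, and omit $\mu$ when $\mu\equiv1$. For $1<p<\infty$ and $1\le s\le\infty$ this space is normable, its associate space with respect to $\mu\,d\sigma$ is $L^{p',s'}(\mu)$, and
\begin{equation}\label{lor}
\|f\|_{L^{p,s}(\mu)}\simeq\Big\|\big(\|f\chi_{\{e^j\le|f|<e^{j+1}\}}\|_{L^p(\mu)}\big)_{j\in\mathbb Z}\Big\|_{\ell^s}.
\end{equation}

Estimates for $S$ are understood for $f\in L^2(\sigma)$. By truncation and Fatou's lemma, it is enough to check them for bounded $f$. Since $S$ is self-adjoint, it maps $L^{p,r}$ to $L^{p,s}$ if and only if it maps $L^{p',s'}$ to $L^{p',r'}$. For $p>1$, the restricted weak type $(p,p)$ means that $S$ maps $L^{p,1}$ to $L^{p,\infty}$. It is equivalent to
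\begin{equation}\label{bil}
|\langle Sf,g\rangle|\lesssim\sigma(E)^{1/p}\sigma(F)^{1/p'}\qquad(|f|\le\chi_E,\ |g|\le\chi_F),
\end{equation}
which is symmetric in $p$ and $p'$.

\subsection{The Szeg\H o and Poisson kernels}
We refer to \cite[Chapter 10]{Du70} for the spaces $E^2(\Omega)$. When convenient, a function on $\Gamma$ is identified with its composition with $\psi$. Then $d\sigma=w\,|dt|$. The length of $E\subset\T$ is denoted by $|E|$. The map $Uf:=(f\circ\psi)(\psi')^{1/2}$ is unitary from $L^2(\sigma)$ onto $L^2(\T)$, it takes $E^2(\Omega)$ onto $H^2$, and $S=U^{-1}PU$.

Let $z=\psi(a)$. The reproducing kernel $S_z$ of $E^2(\Omega)$ and the Poisson kernel satisfy
\begin{equation}\label{ker}
|S_z(t)|=\frac{1}{2\pi|1-\bar at|\,|\psi'(a)|^{1/2}w(t)^{1/2}},\qquad k_z(t)=\frac{1-|a|^2}{2\pi|1-\bar at|^2w(t)}.
\end{equation}
Put $e_z:=S_z/\|S_z\|_{L^2}$. By Koebe's theorem $d(z)\simeq(1-|a|^2)|\psi'(a)|$, and therefore
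\begin{equation}\label{sk}
|e_z|^2=k_z,\qquad |S_z|^2\simeq k_z/d(z).
\end{equation}
For every arc $I\subset\T$, taking $a$ to be $1-|I|/2\pi$ times its center gives
\begin{equation}\label{low}
|e_z|\gtrsim|I|^{-1/2}w^{-1/2}\quad\text{on }I.
\end{equation}

The function $Ue_z$ is a multiple of $(1-\bar at)^{-1}$. Hence, for $\Psi\in H^\infty(\D)$, we have $S(e_z\Psi)=e_z\Psi$ and $S(e_z\overline\Psi)=\overline{\Psi(a)}e_z$, so that
\begin{equation}\label{imag}
S(e_z\im\Psi)=\frac{1}{2i}\big(\Psi-\overline{\Psi(a)}\big)e_z.
\end{equation}

\begin{lemma}\label{rank}
If $1<p<\infty$ and $S$ maps $L^{p,r}(\mu)$ to $L^{p,s}(\mu)$, then
$$\|e_z\|_{L^{p,s}(\mu)}\|e_z/\mu\|_{L^{p',r'}(\mu)}\lesssim1\qquad(z\in\Omega).$$
If $S$ is of restricted weak type $(1,1)$, then $\|e_z\|_{L^{1,\infty}}\|e_z\|_{L^\infty}\lesssim1$.
\end{lemma}

\begin{proof}
Let $b(t):=(t-a)/(1-\bar at)$. The orthogonal complement of $bH^2$ in $H^2$ is spanned by $(1-\bar at)^{-1}$, which gives the classical identity
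$$Sf-bS(\bar bf)=\langle f,e_z\rangle e_z.$$
As $|b|=1$, the rank one operator on the right inherits the bound for $S$, uniformly in $z$. The first claim follows by taking the supremum over $f$. For the second, take $f=\chi_{\{|e_z|>\lambda\}}e_z/|e_z|$ with $\lambda<\|e_z\|_{L^\infty}$.
\end{proof}

\subsection{Ahlfors regular curves and sparse families}
Let $\Gamma$ be Ahlfors regular. A surface ball is a set $\Delta=\Gamma\cap B(x_0,R)$ with $x_0\in\Gamma$, and $c\Delta:=\Gamma\cap B(x_0,cR)$. We have $\sigma(\Delta)\simeq R$ for $R\lesssim\operatorname{diam}\Gamma$. Thus $\Gamma$ is a space of homogeneous type, and it carries a system of dyadic cubes \cite{Ch90}.

Let $\M$ be the uncentered maximal operator on $\Gamma$, and let $\M_\delta f:=(\M|f|^\delta)^{1/\delta}$. For $0<\delta<1$, $\M_\delta$ is bounded on $L^{1,\infty}$. For a function $F$ on $\Omega$ put
$$\N F(y):=\sup\{|F(z)|:z\in\Omega,\ |z-y|<2d(z)\}\qquad(y\in\Gamma).$$

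We need two classical theorems on such curves. By Zinsmeister \cite{Z85}, $\log\psi'\in BMOA$. In particular, $\psi'$ is outer and $\log w\in BMO$. By David \cite{D84}, the Cauchy singular integral is bounded on $L^2(\sigma)$, and hence so is the nontangential maximal function of the Cauchy integral. Each $F\in E^2(\Omega)$ is the Cauchy integral of its boundary values, so
\begin{equation}\label{david}
\|\N F\|_{L^2}\lesssim\|F\|_{L^2}\qquad(F\in E^2(\Omega)).
\end{equation}

A family $\mathcal S$ of surface balls is $\eta$-sparse if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with $\sigma(E_Q)\ge\eta\sigma(Q)$. Write $\langle f\rangle_Q$ for the average of $f$ over $Q$, and set
$$A_{\mathcal S}f:=\sum_{Q\in\mathcal S}\langle f\rangle_Q\chi_Q.$$
These operators are of weak type $(1,1)$, with a constant depending only on $\eta$ and $\Gamma$. The next statement is a special case of \cite[Theorem 1.1]{L21}, which extends a theorem of Lerner and Ombrosi \cite{LO20} to spaces of homogeneous type.

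\begin{theorem}\label{sparse}
There is $c_0\ge4$ with the following property. Suppose that a linear operator $T$ and the maximal operator
$$\mathcal G_Tf(x):=\sup_{\Delta\ni x}\|T(f\chi_{\Gamma\setminus c_0\Delta})\|_{L^\infty(\Delta)}$$
are both of weak type $(1,1)$. Then there is $\eta>0$ such that every $f\in L^1$ satisfies $|Tf|\lesssim A_{\mathcal S}|f|$ a.e.\ for some $\eta$-sparse family $\mathcal S$.
\end{theorem}

As is well known, this applies to $P$ on $\T$, where the surface balls are arcs.

\section{Local graph domains and Lorentz bounds}
This section contains the proofs of Theorems \ref{end} and \ref{self}. Both use the level sets $V_j:=\{t\in\T:2^j\le w(t)^{1/2}<2^{j+1}\}$ and the following condition, in which $\beta>0$:
\begin{equation}\label{lev}
|V_i\cap I|\,|V_j\cap I|\lesssim2^{-\beta|i-j|}|I|^2\quad\text{for all arcs }I\text{ and all }i,j\in\mathbb Z.
\end{equation}

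\begin{lemma}\label{graph}
If $\Omega$ is a local graph domain with constant $M$, then {\rm(\ref{lev})} holds with $\beta=p_M-2$.
\end{lemma}

\begin{proof}
Let $\alpha:=\arctan M$, so that $\beta=\pi/\alpha$, and fix $t_0\in\T$. After a rigid motion, $\Omega$ coincides near $\psi(t_0)$ with $\Omega_0=\{x+iy:y>A(x)\}$, where $A$ is continuous, compactly supported, and $M$-Lipschitz if $M<\infty$. Let $\Theta$ map the upper half-plane conformally onto $\Omega_0$ with $\Theta(\infty)=\infty$.

We first recall why $|\arg\Theta'|\le\alpha$; compare \cite{K80,LS04}. If $\alpha\le\varphi\le\pi-\alpha$ and $\tau>0$, then $\Omega_0+\tau e^{i\varphi}\subset\Omega_0$. The function $G:=\im\Theta^{-1}$ is positive in $\Omega_0$ and vanishes on $\partial\Omega_0$. By reflection, $\Theta^{-1}(z)=cz+O(1)$ at infinity. Hence $G(z+\tau e^{i\varphi})-G(z)$ is a bounded harmonic function with non-negative boundary values, so it is non-negative. Letting $\tau\to0$, we get $\im(e^{i\varphi}/\Theta')\ge0$ for all such $\varphi$, which is the claim.

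It follows that $W:=(\Theta')^{\beta/2}$ has non-negative real part, and we can use Kolmogorov's argument. For $\lambda>0$, the harmonic function $\re\frac{W}{W+\lambda}$ takes values in $[0,1]$ and is at least $1/2$ where $|W|\ge\lambda$. So the harmonic measure of $\{x\in\mathbb R:|W(x)|\ge\lambda\}$ at a point $\zeta$ is at most $2|W(\zeta)|/\lambda$. The same is true of $1/W$. Given an interval $J$, take $\zeta$ at height $|J|$ above its center. Then
\begin{equation}\label{kol}
|\{|W|\ge\lambda\}\cap J|\lesssim\frac{|W(\zeta)|}{\lambda}|J|,\qquad|\{|W|\le\tau\}\cap J|\lesssim\frac{\tau}{|W(\zeta)|}|J|.
\end{equation}

By Schwarz reflection, $g:=\Theta^{-1}\circ\psi$ extends analytically across $\T$ near $t_0$, with $g'(t_0)\ne0$. Thus there is an open arc $I(t_0)\ni t_0$ on which $g$ is bi-Lipschitz and $w^{\beta/2}\simeq|W\circ g|$ a.e. Multiplying the two inequalities in (\ref{kol}) gives (\ref{lev}) for $I\subset I(t_0)$. Taking $J=g(I(t_0))$ also gives $|V_j\cap I(t_0)|\lesssim2^{-\beta|j|}$.

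Cover $\T$ by finitely many arcs $I(t_0)$. Every sufficiently short arc lies in one of them. For the remaining arcs, (\ref{lev}) follows from $|V_j|\lesssim2^{-\beta|j|}$.
\end{proof}

\begin{lemma}\label{rwt}
Condition {\rm(\ref{lev})} implies that $S$ is of restricted weak type $(p,p)$ for $p=\beta+2$.
\end{lemma}

\begin{proof}
We check (\ref{bil}), regarding $E$ and $F$ as subsets of $\T$ of positive measure. Put $E_i:=E\cap V_i$ and $F_j:=F\cap V_j$. The sparse bound for $P$ gives a sparse family of arcs $\mathcal S$ such that
$$|\langle Sf,g\rangle|=|\langle PUf,Ug\rangle|\lesssim\sum_{n\in\mathbb Z}\Lambda_n,\qquad\Lambda_n:=\sum_{i-j=n}2^{i+j}\sum_{Q\in\mathcal S}\langle\chi_{E_i}\rangle_Q\langle\chi_{F_j}\rangle_Q|Q|.$$

Fix $i,j$ with $i-j=n$, and let $2<q<\infty$. For integers $l,m\ge0$, let $\mathcal S_{l,m}$ consist of the arcs $Q\in\mathcal S$ with
$$2^{-l-1}<\langle\chi_{E_i}\rangle_Q\le2^{-l},\qquad2^{-m-1}<\langle\chi_{F_j}\rangle_Q\le2^{-m}.$$
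By (\ref{lev}), this family is empty unless $l+m\ge\beta n-C$. By sparseness and the weak type $(1,1)$ of the maximal operator,
$$\sum_{Q\in\mathcal S_{l,m}}|Q|\lesssim\min(2^l|E_i|,2^m|F_j|)\le2^{l/q+m/q'}|E_i|^{1/q}|F_j|^{1/q'}.$$
Since $1/q'>1/q$, we have $\sum_{l+m\ge\beta n-C}2^{-l/q'-m/q}\lesssim2^{-\beta n/q}$. Hence
$$\sum_{Q\in\mathcal S}\langle\chi_{E_i}\rangle_Q\langle\chi_{F_j}\rangle_Q|Q|\lesssim2^{-\beta n/q}|E_i|^{1/q}|F_j|^{1/q'}.$$

Now use $|E_i|\le4^{-i}w(E_i)$ and $|F_j|\le4^{-j}w(F_j)$, and sum over $i-j=n$ by H\"older's inequality. With $X_n:=2^{-np}w(E)/w(F)$, this yields
$$\Lambda_n\lesssim2^{n(1-p/q)}w(E)^{1/q}w(F)^{1/q'}=X_n^{1/q-1/p}w(E)^{1/p}w(F)^{1/p'}.$$
Choose $q=(p+2)/2$ when $X_n\le1$, and $q=2p$ when $X_n>1$. The sum of the factors $X_n^{1/q-1/p}$ then splits into two geometric series with terms at most $1$, and (\ref{bil}) follows.
\end{proof}

\begin{lemma}\label{bmo}
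If $S$ is of restricted weak type $(p,p)$ for some $p\in(1,\infty)$, $p\ne2$, then $\log w\in BMO$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $p>2$. Fix an arc $I$, and put $\theta_j:=|V_j\cap I|/|I|$ and $\beta:=1-2/p$. By (\ref{low}) and Lemma \ref{rank},
$$2^{-i}(4^i\theta_i)^{1/p'}\,2^{-j}(4^j\theta_j)^{1/p}\lesssim\|e_z\|_{L^{p',\infty}}\|e_z\|_{L^{p,\infty}}\lesssim1.$$
Therefore $\theta_i\theta_j\le\theta_i^{1/p'}\theta_j^{1/p}\lesssim2^{-\beta(i-j)}$. Exchanging $i$ and $j$, we obtain (\ref{lev}). Since $\sum_{i-j=n}(\theta_i\theta_j)^{1/2}\le1$,
$$\frac1{|I|^2}\int_I\int_I|\log w(t)-\log w(t')|\lesssim\sum_{i,j}(1+|i-j|)\theta_i\theta_j\lesssim\sum_n(1+|n|)2^{-\beta|n|/2}.\qedhere$$
\end{proof}

The main step towards Theorem \ref{self} is the next lemma. It exploits the fact that $S$ can turn a bounded multiple of $e_z$ into a logarithmically large one, an effect familiar from the commutator estimates of Rochberg and Weiss \cite{RW83}.

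\begin{lemma}\label{imp}
Let $\log w\in BMO$, $1<p<\infty$, and $1\le r\le s\le\infty$ with $(r,s)\ne(1,\infty)$. If $S$ maps $L^{p,r}(\mu)$ to $L^{p,s}(\mu)$, then
$$\|e_z\|_{L^p(\mu)}\lesssim\|e_z\|_{L^{p,s}(\mu)}\qquad(z\in\Omega).$$
\end{lemma}

\begin{proof}
Fix $z=\psi(a)$ for which the right-hand side is finite. By (\ref{ker}), the $BMO$ norm of $\log|e_z|$ is bounded independently of $z$. By the Fefferman--Stein theorem \cite{FS72}, a real $BMO$ function is, up to a constant, the sum of a bounded function and the conjugate of a bounded function, with control of the norms. Hence there are $B$ independent of $z$, a real number $c$ and $\ell\in H^2$ such that $h:=\log|e_z|-c$ satisfies
$$|\re\ell-h|\le B\ \text{ on }\T,\qquad|\im\ell|\le B\ \text{ in }\D,\qquad\re\ell(a)=0.$$
For integers $n\ge0$ put
$$\gamma_n:=\|e_z\chi_{\{n\le|h|<n+1\}}\|_{L^p(\mu)},\qquad T_n:=\|(\gamma_m)_{m\ge n}\|_{\ell^s}.$$
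By (\ref{lor}), $T_n\simeq\|e_z\chi_{\{|h|\ge n\}}\|_{L^{p,s}(\mu)}$. It suffices to show that $T_n/T_0$ decays exponentially, uniformly in $z$.

Let $K\ge2$ be a large integer. The implicit constants below do not depend on $n$ or $K$. Define
$$G(\zeta):=\int_0^\zeta\sum_{m=n}^{n+K-1}\big(e^{-(\xi-m)^2}+e^{-(\xi+m)^2}\big)d\xi.$$
This function is entire and odd. It is real and bounded on $\mathbb R$, and $|G(x)|\ge K/2$ for real $x$ with $|x|\ge n+K$. Moreover,
$$|G'(x+iy)|\lesssim e^{-\operatorname{dist}(|x|,[n,n+K])}\qquad(|y|\le B).$$
Consequently, $\Psi:=G\circ\ell$ belongs to $H^\infty$, $|\Psi(a)|\lesssim1$, and a.e.\ on $\T$,
$$|\Psi-G(h)|\lesssim1,\qquad|\im\Psi|\lesssim e^{-\operatorname{dist}(|h|,[n,n+K])}.$$

Let $f:=e_z\im\Psi$. If $K$ is large, (\ref{imag}) gives $|Sf|\ge K|e_z|/8$ on $\{|h|\ge n+K\}$, and so
$$KT_{n+K}\lesssim\|Sf\|_{L^{p,s}(\mu)}\lesssim\|f\|_{L^{p,r}(\mu)}.$$
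On the other hand, by the triangle inequality, (\ref{lor}) and H\"older's inequality,
\begin{align*}
\|f\|_{L^{p,r}(\mu)}&\lesssim\|(\gamma_m)_{n\le m\le n+K}\|_{\ell^r}+\sum_{m<n}e^{m-n}\gamma_m+\sum_{m>n+K}e^{n+K-m}\gamma_m\\
&\lesssim K^{1/r-1/s}\sum_{m=0}^ne^{m-n}T_m.
\end{align*}
Since $1/r-1/s<1$, we can fix $K$, independently of $z$ and $n$, so that
$$T_{n+K}\le\frac1{10}\sum_{m=0}^ne^{m-n}T_m\qquad(n\ge0).$$

It follows by induction that $T_n\le e^{1-n/K}T_0$. Indeed, this is clear for $n\le K$, and the inductive step uses only $\frac1{10}\sum_{j\ge0}e^{-j/2}<e^{-1}$. Thus $\|e_z\|_{L^p(\mu)}\le\sum_n\gamma_n\le\sum_nT_n\lesssim T_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{self}]
In both parts we show that
\begin{equation}\label{goal}
\|e_z\|_{L^p(\mu)}\|e_z/\mu\|_{L^{p'}(\mu)}\lesssim1\qquad(z\in\Omega),
\end{equation}
with $\mu\equiv1$ in (a). Since $(1-p/2)(1-p')=1-p'/2$, (\ref{goal}) and (\ref{low}) give $(\mu\circ\psi)w^{1-p/2}\in A_p$, and then (\ref{ap}) applies.

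In (a) we may assume that $p\ne2$ and, decreasing $r$ if necessary, that $r\le s$. The hypothesis implies the restricted weak type, so $\log w\in BMO$ by Lemma \ref{bmo}. Apply Lemma \ref{imp} to the exponents $(p,r,s)$ and to the dual exponents $(p',s',r')$. Together with Lemma \ref{rank}, this gives
$$\|e_z\|_{L^p}\|e_z\|_{L^{p'}}\lesssim\|e_z\|_{L^{p,s}}\|e_z\|_{L^{p',r'}}\lesssim1.$$

In (b), sufficiency follows from (\ref{ap}). Conversely, Lemmas \ref{rank} and \ref{imp} with $r=p$ and $s=\infty$ give (\ref{goal}). Finally, $\log w\in BMO$ for local graph domains by Lemmas \ref{graph}--\ref{bmo}, and for Ahlfors regular curves by Zinsmeister's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{end}]
The restricted weak type at $p_M$ follows from Lemmas \ref{graph} and \ref{rwt}, and at $p_M'$ from the symmetry of (\ref{bil}).

For the second part let $\alpha:=\arctan M$. If $M<\infty$, take a domain that coincides with $\{y>-M|x|\}$ near the origin and is smooth elsewhere, and let $\psi(1)=0$. If $M=\infty$, take the cardioid $\psi(\zeta)=(1-\zeta)^2$, which is a graph near its inward cusp. In both cases $w(t)\simeq|t-1|^{2\alpha/\pi}$ near $t=1$. Hence $w^{1-p_M/2}\simeq|t-1|^{-1}$ is not integrable. By (\ref{ap}), $S$ is unbounded on $L^{p_M}$, and by duality on $L^{p_M'}$. Now apply Theorem \ref{self}(a).
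\end{proof}

\section{Domains with Ahlfors regular boundary}
Throughout this section $\Gamma$ is Ahlfors regular. We prepare the proofs of Theorems \ref{one} and \ref{char} with three lemmas. The first shows that the bound in Theorem \ref{one}(iii) improves itself away from $z$.

\begin{lemma}\label{decay}
Suppose that $\|k_z\|_{L^\infty}\lesssim1/d(z)$ for all $z\in\Omega$. Then, for all $z\in\Omega$ and a.e.\ $y\in\Gamma$,
$$k_z(y)\lesssim\frac{d(z)}{|z-y|^2},\qquad|S_z(y)|\lesssim\frac1{|z-y|}.$$
\end{lemma}

\begin{proof}
Put $D(a):=(1-|a|^2)|\psi'(a)|$. By (\ref{ker}), the hypothesis says that
$$\frac{(1-|a|^2)D(a)}{|1-\bar at|^2}\lesssim|\psi'(t)|\quad\text{for a.e. }t\in\T.$$
Since $\psi'$ is outer, taking Poisson integrals of the logarithms extends this inequality from $t\in\T$ to all $b\in\D$. Let $\rho=\rho(a,b)$ be the distance in the metric $2|d\zeta|/(1-|\zeta|^2)$. Then
$$e^{\rho}\simeq\frac{|1-\bar ab|^2}{(1-|a|^2)(1-|b|^2)},$$
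and so $D(a)\lesssim e^{\rho(a,b)}D(b)$ for all $a,b\in\D$. Integrating $|\psi'|$ along the geodesic from $a$ to $b$, we obtain
\begin{align*}
|\psi(a)-\psi(b)|&\lesssim\int_0^\rho\min\big(D(a)e^\tau,D(b)e^{\rho-\tau}\big)d\tau\\
&\lesssim\big(D(a)D(b)e^\rho\big)^{1/2}\simeq|1-\bar ab|\,|\psi'(a)\psi'(b)|^{1/2}.
\end{align*}
Let $b$ tend radially to $t=\psi^{-1}(y)$. By (\ref{ker}) we get the bound for $S_z$, and by (\ref{sk}) the bound for $k_z$.
\end{proof}

For $h\in L^2(\sigma)$ consider the Cauchy integral
$$\Phi(\zeta):=\frac1{2\pi}\int_\T\frac{Uh(t)}{1-\bar t\zeta}|dt|,$$
and define two holomorphic functions in $\Omega$ by
$$h_+(\psi(a)):=\frac{\Phi(a)}{\psi'(a)^{1/2}},\qquad h_-(\psi(a)):=\frac{\overline{\Phi(1/\bar a)}}{a\,\psi'(a)^{1/2}}.$$
Expanding $Uh$ in a Fourier series shows that $h_\pm\in E^2(\Omega)$, with $h_+=Sh$ and $|h_-|=|h-Sh|$ on $\Gamma$. Also, by (\ref{ker}),
\begin{equation}\label{hpm}
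|h_\pm(z)|\le\int_\Gamma|h||S_z|\,d\sigma.
\end{equation}
The following local estimate is the key to this section. Area measure is denoted by $dA$.

\begin{lemma}\label{local}
Let $\Delta=\Gamma\cap B(x_0,R)$ and $\Omega_\Delta:=\{z\in\Omega:2R\le|z-x_0|<3R\}$. If $h\in L^2(\sigma)$ vanishes on $4\Delta$, then for a.e.\ $x\in\Delta$,
$$|Sh(x)|\lesssim\frac1R\int_{\Omega_\Delta}\big(|h_+(z)|+|h_-(z)|\big)|S_z(x)|\,dA(z).$$
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(B(x_0,3R))$ with $\chi=1$ on $B(x_0,2R)$ and $|\nabla\chi|\lesssim1/R$. Set $u:=\chi\circ\psi$ on $\overline\D$, and extend it by $u(\zeta):=u(1/\bar\zeta)$. The function $u$ is bounded and continuous. By conformal invariance of the Dirichlet integral, it belongs to $W^{1,2}_{\rm loc}(\mathbb C)$.

The supports of $u$ and $Uh$ are disjoint, so $\Phi$ is holomorphic near the support of $u$. Moreover, $\Phi(\zeta)=O(1/|\zeta|)$ at infinity, and $u=1$ near $t:=\psi^{-1}(x)$. The Cauchy--Pompeiu formula applied to $\Phi u$ gives
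$$\Phi(t)=\frac1\pi\int_{\mathbb C}\frac{\Phi(\zeta)\bar\partial u(\zeta)}{t-\zeta}\,dA(\zeta).$$

For $\zeta=a\in\D$ we have $|\nabla u(a)|\lesssim|\psi'(a)|/R$, and $\nabla u(a)=0$ unless $\psi(a)\in\Omega_\Delta$. Outside $\D$ substitute $\zeta=1/\bar a$. The area element, $|\nabla u|$, $|\Phi|$ and $|t-\zeta|^{-1}$ produce the factors $|a|^{-4}$, $|a|^2$, $|a|$ and $|a|$, which cancel. Therefore
$$|\Phi(t)|\lesssim\frac1R\int_{\psi^{-1}(\Omega_\Delta)}\big(|h_+|+|h_-|\big)(\psi(a))\frac{|\psi'(a)|^{3/2}}{|1-\bar at|}\,dA(a).$$
Since $|Sh(x)|=|\Phi(t)|/w(t)^{1/2}$ a.e., the lemma follows from (\ref{ker}) and the substitution $z=\psi(a)$.
\end{proof}

\begin{lemma}\label{area}
Let $\Delta=\Gamma\cap B(x_0,R)$, and let $F$ be continuous in $\Omega$. Then
\begin{equation}\label{pt}
|F(z)|\lesssim\frac1{d(z)}\int_{9\Delta}\N F\,d\sigma\qquad(z\in\Omega_\Delta),
\end{equation}
and, for $0\le\tau<1$,
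\begin{equation}\label{ar}
\int_{\Omega_\Delta}|F(z)|d(z)^{-\tau}dA(z)\lesssim R^{1-\tau}\int_{9\Delta}\N F\,d\sigma.
\end{equation}
\end{lemma}

\begin{proof}
For $z\in\Omega_\Delta$, the set $\Delta_z:=\Gamma\cap B(z,2d(z))$ lies in $9\Delta$ and has length $\gtrsim d(z)$. On this set $\N F\ge|F(z)|$. Hence $|F(z)|\lesssim d(z)^{-1}\int_{\Delta_z}\N F\,d\sigma$, which gives (\ref{pt}). If $y\in\Delta_z$, then $|z-y|<2d(z)<6R$. So (\ref{ar}) follows from Fubini's theorem and $\int_{|z-y|<6R}|z-y|^{-1-\tau}dA(z)\simeq R^{1-\tau}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
When $p>1$, (\ref{sk}) shows that (\ref{kq}) and (\ref{kqw}) are equivalent, respectively, to
\begin{equation}\label{Sp}
\|S_z\|_{L^{p'}}\lesssim d(z)^{-1/p}\qquad\text{and}\qquad\|S_z\|_{L^{p',\infty}}\lesssim d(z)^{-1/p}.
\end{equation}

\smallskip
{\bf Necessity for $p>1$.} By Cauchy's formula, $S_z=SC_z$ for a function $C_z$ with $|C_z(y)|=(2\pi|y-z|)^{-1}$. Ahlfors regularity gives $\|C_z\|_{L^{p',1}}\lesssim d(z)^{-1/p}$. By duality, $S$ maps $L^{p',1}$ to $L^{p'}$ if it is of weak type $(p,p)$, and to $L^{p',\infty}$ if it is of restricted weak type $(p,p)$. This proves (\ref{Sp}) in each case.

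\smallskip
{\bf Necessity for $p=1$.} Assume the restricted weak type $(1,1)$, and put $m:=\|k_z\|_{L^\infty}$. By Lemma \ref{rank} and (\ref{sk}), $m<\infty$ and $\sigma\{k_z>\tau\}\lesssim(m\tau)^{-1/2}$. Hence
$$\omega^z\{k_z\le\lambda\}\le\int_0^\lambda\sigma\{k_z>\tau\}\,d\tau\lesssim(\lambda/m)^{1/2},$$
and therefore $\int\log(m/k_z)\,d\omega^z\lesssim1$. Since $\psi'$ is outer, (\ref{ker}) gives
$$\int_\Gamma\log k_z\,d\omega^z=-\log\big(2\pi(1-|a|^2)|\psi'(a)|\big).$$
Thus $m\lesssim1/d(z)$.

\smallskip
{\bf Sufficiency.} For $p=1$ the two conditions coincide, and it is enough to prove the weak type. Let $X:=L^p$ if (\ref{kq}) is assumed, and let $X:=L^{p,1}$ if $p>1$ and (\ref{kqw}) is assumed. We claim that if $f$ is bounded and supported in $\Delta=\Gamma\cap B(x_0,R)$, and $h\in L^2$ vanishes on $4\Delta$, then
\begin{equation}\label{dual}
|\langle Sf,h\rangle|\lesssim R^{-1/p}\|f\|_X\int_{9\Delta}H\,d\sigma,\qquad H:=\N h_++\N h_-.
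\end{equation}
Indeed, by Lemma \ref{local},
$$|\langle Sf,h\rangle|=|\langle f,Sh\rangle|\lesssim\frac1R\int_{\Omega_\Delta}\big(|h_+|+|h_-|\big)(z)\Big(\int_\Delta|f||S_z|\,d\sigma\Big)dA(z).$$
If $p>1$, the inner integral is $\lesssim\|f\|_Xd(z)^{-1/p}$ by (\ref{Sp}), and we apply (\ref{ar}) with $\tau=1/p$. If $p=1$, it is $\lesssim\|f\|_{L^1}/R$ by Lemma \ref{decay}, and we apply (\ref{ar}) with $\tau=0$. This proves (\ref{dual}).

Now let $f$ be bounded. Put $\phi:=|f|$ if $X=L^p$. If $X=L^{p,1}$, assume that $|f|\le\chi_E$ and put $\phi:=\chi_E$. We must show that
$$\sigma\{|Sf|>2\lambda\}\lesssim Y:=\lambda^{-p}\int_\Gamma\phi^pd\sigma.$$
This is trivial if $Y\ge\sigma(\Gamma)$. Otherwise, let $Q_j$ be the maximal dyadic cubes with $\langle\phi^p\rangle_{Q_j}>\lambda^p$. Then $\sum_j\sigma(Q_j)\le Y$ and $\langle\phi^p\rangle_{Q_j}\lesssim\lambda^p$. Choose surface balls $\Delta_j\supset Q_j$ of radii $R_j\simeq\sigma(Q_j)$, and write
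$$f=g+b,\qquad b:=\sum_jf\chi_{Q_j}.$$
Since $|g|\le\min(\lambda,\phi)$ a.e.\ and $p<2$, the $L^2$ bound gives $\sigma\{|Sg|>\lambda\}\le Y$. The set $O:=\bigcup_j4\Delta_j$ satisfies $\sigma(O)\lesssim Y$.

For either choice of $X$ we have $\|f\chi_{Q_j}\|_X\lesssim\lambda R_j^{1/p}$. Hence, if $h\in L^2$ vanishes on $O$, then (\ref{dual}) and (\ref{david}) give
$$|\langle Sb,h\rangle|\lesssim\lambda\sum_j\int_{9\Delta_j}H\,d\sigma\lesssim\lambda\int_{\bigcup_jQ_j}\M H\,d\sigma\lesssim\lambda Y^{1/2}\|h\|_{L^2}.$$
Thus $\|Sb\|_{L^2(\Gamma\setminus O)}^2\lesssim\lambda^2Y$, and Chebyshev's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
The equivalence of (i), (ii) and (iii) is the case $p=1$ of Theorem \ref{char}, and (iv) implies (i). Assume (i) and (iii). By Theorem \ref{sparse}, to obtain (iv) it suffices to prove that $\mathcal G_S$ is of weak type $(1,1)$. By density and Fatou's lemma we may take $f\in L^2$.

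Let $F\in E^2(\Omega)$. Since $\psi'$ is outer, $F\circ\psi$ belongs to the Smirnov class, and so $|F(z)|^{1/2}\le\int|F|^{1/2}k_z\,d\sigma$. By Lemma \ref{decay}, this implies $\N F\lesssim\M_{1/2}F$. As $|f_\pm|\le|Sf|+|f|$ on $\Gamma$, (i) yields
\begin{equation}\label{Nweak}
\|\N f_\pm\|_{L^{1,\infty}}\lesssim\|f\|_{L^1}.
\end{equation}

Fix $\Delta=\Gamma\cap B(x_0,R)$, where we may assume $R\le\operatorname{diam}\Gamma$. Put $g:=f\chi_{c_0\Delta}$ and $h:=f-g$. By Lemmas \ref{local} and \ref{decay},
$$\|Sh\|_{L^\infty(\Delta)}\lesssim\sum_\pm\frac1{R^2}\int_{\Omega_\Delta}\big(|f_\pm|+|g_\pm|\big)dA.$$
By (\ref{hpm}) and Lemma \ref{decay}, $|g_\pm(z)|\lesssim\int_{c_0\Delta}|f(y)||z-y|^{-1}d\sigma(y)$. Therefore
$$\frac1{R^2}\int_{\Omega_\Delta}|g_\pm|\,dA\lesssim\frac1R\int_{c_0\Delta}|f|\,d\sigma\lesssim\inf_\Delta\M f.$$

For $F=f_\pm$, put $m:=\big(R^{-1}\int_{9\Delta}(\N F)^{2/3}d\sigma\big)^{3/2}$. Applying (\ref{pt}) to $|F|^{2/3}$ gives $|F|^{1/3}\lesssim m^{1/3}(R/d)^{1/2}$ on $\Omega_\Delta$. Then (\ref{ar}), applied to $|F|^{2/3}$ with $\tau=1/2$, gives
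$$\frac1{R^2}\int_{\Omega_\Delta}|F|\,dA\lesssim\frac{m^{1/3}}{R^{3/2}}\int_{\Omega_\Delta}|F|^{2/3}d^{-1/2}dA\lesssim m\lesssim\inf_\Delta\M_{2/3}(\N F).$$
We have shown that
$$\mathcal G_Sf\lesssim\M f+\M_{2/3}(\N f_+)+\M_{2/3}(\N f_-).$$
By (\ref{Nweak}), $\mathcal G_S$ is of weak type $(1,1)$, and (iv) follows.

It remains to give the example. Define $\psi$ by $\psi(0)=0$ and
$$\psi'(\zeta)=\frac1{\log\frac4{1-\zeta}}.$$
The derivative is continuous on $\overline\D$ and has positive real part except at $\zeta=1$, where it vanishes. Hence $\psi$ is injective on $\overline\D$. Also, $\arg\psi'(\zeta)\to0$ as $\zeta\to1$, so the unit tangent of $\Gamma=\psi(\T)$ is continuous and $\Gamma$ is a $C^1$ curve. However, $k_{\psi(0)}=1/(2\pi w)$ is unbounded, so (iii) fails.
\end{proof}

\end{document}
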